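# THE ε-CAPACITY OF AN ARBITRARY MEMORYLESS CHANNEL AND THE SHARP MEDIUM CONVERSE

Claude

*Autonomous unpublished manuscript*

Consider a stationary memoryless channel with arbitrary alphabets and finite capacity $C$. The strong converse may fail for such a channel, so that rates above $C$ become available when a fixed error probability $\varepsilon$ is tolerated. We determine the $\varepsilon$-capacity of every such channel, for every $\varepsilon$. Without feedback, random codes with i.i.d. letters are asymptotically optimal at all error levels, provided the letter distribution may depend on the block length. With feedback, the answer is given by a one-dimensional dynamic program. Using the recently proved sharp form of Feige's inequality, we deduce that without feedback the error probability at any rate $R>C$ is asymptotically at least $e^{-C/R}$. Hence the $\varepsilon$-capacity equals $C$ for all $\varepsilon\le 1/e$. A single channel shows that the bound and the threshold are best possible, and that with feedback there is no positive threshold. The asymptotic results without feedback extend to cost constraints, as long as the cost dominates the mutual information.

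*AMS subject classifications.* Primary 94A24; secondary 60E15, 94A40.

*Key words and phrases.* Channel coding, $\varepsilon$-capacity, strong converse, medium converse, feedback, heavy tails.

**1. Introduction.** Consider a channel whose input is a binary string $u$ of any length $|u|$, together with a number $p\in[0,1]$, and whose output is an infinite sequence of bits. With probability $p$ there is a "hit," and the output is $u$ followed by fair coin tosses. Otherwise the output consists of fair coin tosses only. To make long strings unreliable, fix $c>0$ and allow only inputs with

$$b(u,p):=p\,|u|\log 2\le c. \tag{1.1}$$

The capacity of this channel is $c$ nats.

Now take a rate $R>c$. We can write the whole message as a single string of about $nR$ nats, and send it $n$ times with $p\approx c/(nR)$. One hit is enough, so the error probability is about $(1-p)^n\approx e^{-c/R}$. In particular, it does not tend to one, as it would on a channel with finite alphabets.

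More generally, for any memoryless channel, let $e_n(R)$ be the infimum of the error probabilities of codes of length $n$ and rate at least $R$. Let $e_n^f(R)$ be the same quantity for codes with feedback. The *$\varepsilon$-capacity* is

$$C_\varepsilon:=\sup\Big\{R>0:\limsup_{n\to\infty}e_n(R)\le\varepsilon\Big\},\qquad 0\le\varepsilon<1,$$

with $\sup\varnothing=0$, and $C_\varepsilon^f$ is defined likewise. This paper answers two questions. What are $C_\varepsilon$ and $C^f_\varepsilon$ for an arbitrary memoryless channel? And up to what error level is $C_\varepsilon$ always equal to the capacity?

The example turns out to be extremal in several ways. The following proposition is proved at the end of Section 3.

PROPOSITION 1.1. *The channel above has capacity $c$, and for every $R>c$:*

(i) $e_n(R)\to e^{-c/R}$.

(ii) $e^f_n(R)\to 1-c/R$.

(iii) *If (1.1) is imposed only on average along each codeword, then the capacity is still $c$, but $e_n(R)\to1-c/R$.*

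For a channel of capacity $C$, Fano's inequality gives $\liminf_n e_n(R)\ge1-C/R$. We show that this can always be replaced by $e^{-C/R}$, which is optimal by part (i). At a rate one percent above capacity, the lower bound rises from about $0.01$ to about $0.37$. Parts (ii) and (iii) mark the limits of this improvement: with feedback, or with an unrestricted cost function, Fano's bound is attained.

There is a simple probabilistic reason for this behavior. An information density has mean at most $C$ and an exponentially light lower tail, but its upper tail can be heavy. At scale $n$, a sum of $n$ independent information densities therefore behaves like a sum of nonnegative variables with known means. Such a sum cannot exceed its mean substantially with probability close to one. A gambler who adapts the stakes to past outcomes can do so.

1.1. *Weak, medium and strong converses.* Wolfowitz [17] proved the strong converse for finite alphabets. General alphabets were studied by Augustin [1] and, with feedback, by Kemperman [6], and it has long been known that the strong converse can then fail. Beck and Csiszár [2] established a *medium converse* for arbitrary alphabets, that is, a converse valid below a positive error level. Our description of these three papers is from memory, and none of their results is used here. To our knowledge, neither the optimal error level nor the optimal lower bound on $e_n(R)$ has been determined. For strong converses under regularity assumptions, see [9].

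The formula of Verdú and Han [13] expresses $C_\varepsilon$ for any channel as a supremum over all input processes. Our first result reduces that supremum to the choice of the law of one letter. For finite alphabets such reductions are made by passing to a subcode of constant composition, but here every codeword may use different letters. We classify the codewords by a characteristic function instead.

The coding schemes we use are variants of Shannon's threshold decoding [12]. The idea of using feedback to steer the accumulated information density comes from Wagner, Shende and Altuğ [15], who studied second-order rates for finite alphabets. The main work in this paper is in the two matching converses.

The constant $1/e$ enters through an inequality conjectured by Feige [3]. The form we need was proved by Fu et al. [4], building on Vlassis and Thomas [14]. It also follows from Ling's proof of Samuels' conjecture [10].

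1.2. *Outline of the results.* Section 2 states the asymptotic formulas for $e_n(R)$ and $e_n^f(R)$, Theorems 2.1 and 2.2. Section 3 derives the sharp universal bound, along with an explicit bound for every $n$, and treats the example. Section 4 applies the formulas to the strong converse. Theorems 2.1 and 2.2 are proved in Section 5. Feige's inequality is used only in Section 3.

**2. Error asymptotics.** A channel is a family $\{W_x:x\in\mathcal X\}$ of probability measures on a measurable space $\mathcal Y$, indexed by an arbitrary set $\mathcal X$. Input laws $P$ are always finitely supported. Write $PW=\sum_xP(x)W_x$, and let

$$\iota_P(x,y):=\log\frac{dW_x}{d(PW)}(y),$$

with versions chosen so that

$$\sum_xP(x)e^{\iota_P(x,y)}=1\qquad\text{for every }y. \tag{2.1}$$

We also write $\iota_P$ for the random variable $\iota_P(X,Y)$, where $X\sim P$ and $Y$ is the resulting output. Its mean is the mutual information $I(P)$.

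Let $b:\mathcal X\to[0,\infty)$ be a cost function, and let $\Gamma$ be a budget such that $b(x_0)<\Gamma$ for some letter $x_0$. Write $P(b)=\sum_xP(x)b(x)$. The capacity is $C:=\sup\{I(P):P(b)\le\Gamma\}$. The *unconstrained* case is $b\equiv0$, $\Gamma=1$.

A code of length $n$ and rate at least $R$ consists of $M\ge e^{nR}$ codewords, each of total cost at most $n\Gamma$, and disjoint measurable decoding sets $D_1,\dots,D_M\subset\mathcal Y^n$. Its error probability is averaged over the messages. In a feedback code, the $i$th letter is a measurable, countably valued function of the message and the first $i-1$ outputs.

We say that *the cost dominates the information* if

$$\kappa(\beta):=\sup_P\,[I(P)-\beta P(b)]<\infty\qquad\text{for all }\beta>0. \tag{D}$$

In the unconstrained case this just says that $C<\infty$. In general it says that the capacity is finite and grows sublinearly in the budget. Kontoyiannis and Meyn [8] use a condition of this form to control a heavy-tailed average by a small multiple of a constrained one. Here the same device controls the expensive letters.

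Define

$$q_n(R):=\inf_{P:\,P(b)\le\Gamma}\Pr\{\iota_1+\dots+\iota_n\le nR\},$$

where $\iota_1,\dots,\iota_n$ are independent copies of $\iota_P$. It is essential that $P$ may depend on $n$, since any fixed $P$ obeys the law of large numbers.

THEOREM 2.1 (Without feedback). *Assume* (D). *For all $R,\delta>0$, as $n\to\infty$,*

$$q_n(R-\delta)-o(1)\le e_n(R)\le q_n(R+\delta)+o(1).$$

For feedback, define nondecreasing functions $V_k:\mathbb R\to[0,1]$ by

$$V_0(r):=\mathbb I\{r\ge0\},\qquad V_k(r):=\inf_P E[V_{k-1}(r-\iota_P)], \tag{2.2}$$

and put $v_n(R):=V_n(nR)$.

THEOREM 2.2 (With feedback). *Consider an unconstrained channel with $C<\infty$. For all $R,\delta>0$, as $n\to\infty$,*

$$v_n(R-\delta)-o(1)\le e^f_n(R)\le v_n(R+\delta)+o(1).$$

Since $\delta$ is arbitrary, we immediately obtain:

COROLLARY 2.1. *Under the respective assumptions, for every $\varepsilon\in[0,1)$,*

$$C_\varepsilon=\sup\Big\{R>0:\limsup_nq_n(R)\le\varepsilon\Big\},\qquad C^f_\varepsilon=\sup\Big\{R>0:\limsup_nv_n(R)\le\varepsilon\Big\}.$$

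We will use three standard facts. First, if $\xi=\log\frac{dW}{dQ}(Y)$ with $Y\sim W$, then $E[e^{-\xi}]\le1$. Consequently, with $D$ denoting relative entropy,

$$\Pr\{\xi<-t\}\le e^{-t},\qquad E[\xi^-]\le1,\qquad E[(\xi^-)^2]\le2,\qquad E|\xi|\le D(W\|Q)+2. \tag{2.3}$$

Second, let $\mathbf W_m$ be the output law of message $m$ in a code, and let $\mathbf Q$ be a probability measure on $\mathcal Y^n$ dominating these laws. Since the decoding sets are disjoint,

$$\sum_m\mathbf W_m\Big(D_m\cap\Big\{\log\frac{d\mathbf W_m}{d\mathbf Q}\le L\Big\}\Big)\le e^L\sum_m\mathbf Q(D_m)\le e^L. \tag{2.4}$$

This is the usual starting point for a converse; see [16].

Third, Kemperman's theorem ([7], Theorem 1; see also [11]) states that every unconstrained channel with $C<\infty$ admits a probability measure $Q^*$ with

$$D(W_x\|Q^*)\le C\qquad\text{for all }x\in\mathcal X. \tag{2.5}$$

Finally, we record the meaning of (2.2). Call $\xi_1,\dots,\xi_n$ a *controlled walk* if it is adapted to a filtration and, given the past, $\xi_i$ has the law of $\iota_{P_i}$ for some $P_i$ determined by the past.

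LEMMA 2.1. *Every controlled walk satisfies $\Pr\{\sum_i\xi_i\le r\}\ge V_n(r)$. Some controlled walk satisfies $\Pr\{\sum_i\xi_i\le r-2\}\le V_n(r)+1/n$.*

PROOF. The first claim holds because $V_{n-i}(r-\xi_1-\dots-\xi_i)$ is a submartingale. For the second, choose for each $k$ and each $s\in n^{-1}\mathbb Z$ a law $P_{k,s}$ that attains $V_k(s)$ in (2.2) to within $n^{-2}$. Set

$$r_0=\lfloor r\rfloor,\qquad P_i=P_{n-i+1,\,r_{i-1}},\qquad r_i=n^{-1}\lfloor n(r_{i-1}-\xi_i)\rfloor. \tag{2.6}$$

By monotonicity, $E[V_{n-i}(r_i)]\le E[V_{n-i+1}(r_{i-1})]+n^{-2}$. Summing over $i$, and adding up the rounding errors, gives

$$\Pr\{r_n\ge0\}\le V_n(r)+\frac1n,\qquad r_n>r-2-\sum_i\xi_i. \tag{2.7}$$

The claim follows. □

**3. Bounds for arbitrary channels.** We use the following inequality, obtained by rescaling [4], Theorem 1.1. *If $Z_1,\dots,Z_n$ are independent and nonnegative, with $E[Z_i]\le\mu$ for some $\mu>0$, then*

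$$\Pr\{Z_1+\dots+Z_n<s\}\ge\Big(1-\frac\mu s\Big)^n\qquad\text{for all }s\ge(n+1)\mu. \tag{3.1}$$

THEOREM 3.1 (Sharp medium converse). (i) *Assume* (D). *For every $R>C$,*

$$\liminf_{n\to\infty}e_n(R)\ge e^{-C/R}.$$

*Hence $C_\varepsilon=C$ for $\varepsilon\le1/e$, and $C_\varepsilon\le C/\log(1/\varepsilon)$ for $1/e<\varepsilon<1$.*

(ii) *On an unconstrained channel with $C<\infty$, every code of length $n\ge1$, size $M$ and error probability $\varepsilon<(\frac n{n+1})^n$ satisfies*

$$\log M\le(n+1)C+\log(n+1)+1-\log\Big[\Big(\frac n{n+1}\Big)^n-\varepsilon\Big].$$

*In particular, if $\varepsilon\le1/e$, then $\log M\le(n+1)C+2\log(n+1)+3$.*

REMARKS. 1. By Proposition 1.1(i), one channel attains equality in part (i) for all $R$ and all $\varepsilon$. So $1/e$ is the exact threshold.

2. The threshold in part (ii) is exact for each $n$. Repetition on an $M$-ary erasure channel with erasure probability $1-p$ has error at most $(1-p)^n$, and $C=p\log M$. For any $p<1/(n+1)$, the difference $\log M-(n+1)C$ is unbounded in $M$.

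3. A remainder of order $\log n$ is necessary. Uncoded transmission over a binary symmetric channel with crossover probability $\varepsilon/n$ has error at most $\varepsilon$, and $\log M-(n+1)C\ge\varepsilon\log n-\log2$.

4. The lower bound on $q_n$ in the proof below uses only $C<\infty$. Proposition 1.1(iii) therefore shows that (D) cannot be weakened to $C<\infty$, either here or in Theorem 2.1.

PROOF OF THEOREM 3.1. (i) Let $P(b)\le\Gamma$, and let $\iota_1,\dots,\iota_n$ be independent copies of $\iota_P$. Put $T=\sqrt n$, $A_i=\min\{\iota_i,T\}$ and $a=E[A_1]$. By (2.3) and Jensen's inequality,

$$E[A_1^2]\le2+T(C+1),\qquad a\ge-\log E[e^{-A_1}]\ge-\log(1+e^{-T})\ge-e^{-T}.$$

Thus the variables $Z_i:=(\iota_i-T)^++a+e^{-T}$ are nonnegative. Their mean is at most $\mu_n:=C+e^{-T}$, and

$$\sum_i\iota_i\le\sum_iZ_i+\sum_i(A_i-a).$$

Take $C<R_1<R_2<R$. For large $n$ we have $nR_1\ge(n+1)\mu_n$, so (3.1) and Chebyshev's inequality give

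$$q_n(R_2)\ge\Big(1-\frac{\mu_n}{nR_1}\Big)^n-\frac{2+T(C+1)}{n(R_2-R_1)^2}.$$

The right side tends to $e^{-C/R_1}$. Apply Theorem 2.1 and let $R_1\uparrow R$. The upper bounds on $C_\varepsilon$ follow. The bound $C_\varepsilon\ge C$ follows from Corollary 2.1 and the law of large numbers.

(ii) Fix a codeword $(x_1,\dots,x_n)$, and let $\xi_i=\log\frac{dW_{x_i}}{dQ^*}(Y_i)$. Put $K=\log(n+1)$ and $Z_i=(\xi_i+K)^+$. By (2.3) and (2.5),

$$E[Z_i]\le\mu:=C+K+e^{-K}.$$

By (3.1), with probability at least $(\frac n{n+1})^n$ we have

$$\sum_i\xi_i<(n+1)\mu-nK=(n+1)C+\log(n+1)+1=:L.$$

This holds for every codeword, so (2.4) gives $(\frac n{n+1})^n\le\varepsilon+e^L/M$, which is the first bound.

The inequality $\log(1+x)\le x(2+x)/(2+2x)$, at $x=1/n$, implies $(\frac n{n+1})^n-e^{-1}\ge[2e(n+1)]^{-1}$. The second bound follows. □

PROOF OF PROPOSITION 1.1. Let $\Lambda$ be the law of fair coin tossing. By convexity, $D(W_{(u,p)}\|\Lambda)\le b(u,p)$. Hence $I(P)\le P(b)$, and the capacity is at most $c$ under either form of the constraint.

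For $t\ge2c+1$, let $P^t$ choose $u$ uniformly among the strings of length $k=\lceil t/\log2\rceil$, with $p=c/(t+1)$. These inputs satisfy (1.1), and $P^tW=\Lambda$. The information density is $\log(1-p+p2^k)$ if the output begins with $u$, and $\log(1-p)$ otherwise. So

$$\iota_{P^t}\ge(t+\log p)\,\mathbb I\{\text{hit}\}-2p. \tag{3.2}$$

The mean of the right side tends to $c$ as $t\to\infty$, so the capacity equals $c$. Now fix $\delta>0$ and $R'>R+\delta$.

(i) Take $t=nR'$. By (3.2), one hit makes the sum of the $n$ information densities at least $nR'-O(\log n)$. Thus $\limsup_nq_n(R+\delta)\le e^{-c/R'}$. Apply Theorem 2.1, and let $\delta\downarrow0$ and $R'\downarrow R$. The matching lower bound is Theorem 3.1.

(ii) Consider the controlled walk that uses $t_i=n(R'-c)+ic$ at time $i$ until the first hit, and $t=\sqrt n$ afterwards. The probability of no hit is

$$\prod_{i=1}^n\Big(1-\frac c{t_i+1}\Big)=\frac{t_0+1}{t_n+1}\longrightarrow1-\frac c{R'}.$$

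If the first hit occurs at time $i$, the sum up to that time is at least $t_i-O(\log n)$. The remaining terms are bounded below, through (3.2), by i.i.d. variables with mean $c-o(1)$ and variance $O(\sqrt n)$. They contribute at least $(n-i)c-o(n)$ with probability tending to one, uniformly in $i$. The total is then at least $nR'-o(n)$.

Lemma 2.1 gives $\limsup_nv_n(R+\delta)\le1-c/R'$, and we apply Theorem 2.2. Fano's inequality, which remains valid with feedback, gives the matching lower bound.

(iii) Send the message once, as a string of $k=\lceil nR/\log2\rceil$ bits with $p=nc/(k\log2)$, and use $p=0$ at all other times. Reading the first $k$ bits of the first output gives error at most $1-p$, which tends to $1-c/R$. The lower bound is again Fano's. □

**4. Light tails and the strong converse.** The formulas of Section 2 reduce the strong converse to a weak law of large numbers. Conditions for the strong converse go back to [1, 6], and we claim no priority for the following criterion. Let $\tau(t):=\sup_P\Pr\{\iota_P>t\}$.

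THEOREM 4.1. *For an unconstrained channel with $C<\infty$, the following are equivalent:*

(a) *$t\tau(t)\to0$ as $t\to\infty$.*

(b) *$e_n^f(R)\to1$ for every $R>C$.*

(c) *$e_n(R)\to1$ for some $R>0$.*

PROOF. Assume (a), and take any controlled walk. Truncating its steps from above at $n$ changes the walk with probability at most $n\tau(n)=o(1)$. The truncated steps have conditional means at most $C$, and conditional second moments at most

$$2+\int_0^n2t\tau(t)\,dt=o(n).$$

Chebyshev's inequality, applied to the martingale part, gives $\Pr\{\sum_i\xi_i\le nR-2\}\to1$ for $R>C$, uniformly over walks. Lemma 2.1 and Theorem 2.2 now give (b). Clearly (b) implies (c).

If (a) fails, there are $\theta>0$, $t_k\to\infty$ and $P_k$ with $\Pr\{\iota_{P_k}>t_k\}\ge\theta/t_k$. Given $R>0$, take $n=\lfloor t_k/(R+3)\rfloor$ independent copies of $\iota_{P_k}$. One of them exceeds $n(R+3)$ with probability at least $1-e^{-\theta/(R+3)}-o(1)$. By (2.3), their negative parts sum to at most $2n$ with probability $1-o(1)$. So along these values of $n$,

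$$q_n(R+1)\le e^{-\theta/(R+3)}+o(1),$$

and (c) fails by Theorem 2.1. □

**5. Proofs of Theorems 2.1 and 2.2.** Two lemmas are needed. The first is the usual optimality condition for capacity (cf. [5], Theorem 4.5.1), which turns (D) into a bound for each letter.

LEMMA 5.1. *Assume* (D). *For every finite $F\subset\mathcal X$ and every $\beta>0$, there is a probability measure $Q$ with $D(W_x\|Q)\le\kappa(\beta)+\beta b(x)$ for all $x\in F$.*

PROOF. Let $P$ maximize the continuous function $I(P)-\beta P(b)$ over laws on $F$, and call the maximum $\kappa_F\le\kappa(\beta)$. For $x\in F$ and $P_t=(1-t)P+t\delta_x$, we have

$$I(P_t)\ge(1-t)I(P)+tD(W_x\|P_tW).$$

Maximality gives $D(W_x\|P_tW)\le\kappa_F+\beta b(x)$ for $0<t<1$. Let $t\downarrow0$ and use lower semicontinuity, with $Q=PW$. □

The second lemma takes the place of the method of types. Its main feature is that the number of classes does not depend on $n$.

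LEMMA 5.2. *Given $a,\eta>0$, there exist $\alpha>0$ and $N<\infty$ such that the following holds for all $n\ge a/\alpha$. The $n$-tuples $(\mu_1,\dots,\mu_n)$ of laws on $\mathbb R$ with*

$$\sum_i\int|z|\,d\mu_i\le an,\qquad\max_i\int|z|\,d\mu_i\le\alpha n \tag{5.1}$$

*can be divided into $N$ classes with the following property. Let $\bar\mu$ be an average of the laws $\frac1n\sum_i\mu_i'$ over finitely many tuples $(\mu'_i)$ in the class of $(\mu_i)$. If $Z_i\sim\mu_i$ are independent and $\bar Z_i\sim\bar\mu$ are independent, then*

$$\Pr\Big\{\frac1n\sum_i\bar Z_i\le s-\eta\Big\}\le\Pr\Big\{\frac1n\sum_iZ_i\le s\Big\}+\eta\qquad\text{for all }s.$$

PROOF. The laws with first absolute moment at most $a$ form a weakly compact set. By compactness and the uniqueness theorem, there are $T,\theta>0$ such that two of these laws are at Lévy distance less than $\eta$ whenever their characteristic functions differ by at most $2\theta$ on $[-T,T]$. Put $\alpha=\theta/(aT^2)$.

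For a tuple satisfying (5.1), let $\varphi_i$ be the characteristic function of $Z_i/n$, and let $\psi=\sum_i(\varphi_i-1)$. Then $\psi(0)=0$ and $\psi$ is $a$-Lipschitz. By the Arzelà–Ascoli theorem, such functions can be divided into finitely many sets of uniform diameter at most $\theta$ on $[-T,T]$. These sets define the classes.

For $\operatorname{Re}z\le0$ we have $|e^z-1-z|\le|z|^2/2$. Therefore, on $[-T,T]$,

$$\Big|\prod_i\varphi_i-e^\psi\Big|\le\sum_i|\varphi_i-e^{\varphi_i-1}|\le\frac12\sum_i|\varphi_i-1|^2\le\frac{T^2a\alpha}2=\frac\theta2.$$

The constant tuple $(\bar\mu,\dots,\bar\mu)$ also satisfies (5.1), so the same estimate holds for it. Its function $\bar\psi$ is an average of functions from the class of $\psi$. Hence $|e^\psi-e^{\bar\psi}|\le|\psi-\bar\psi|\le\theta$.

The characteristic functions of the two sample means thus differ by at most $2\theta$ on $[-T,T]$, and the result follows. □

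PROOF OF THEOREM 2.1. *Lower bound.* Fix $\eta\in(0,1)$ with $5\eta-\log(1-\eta)\le\delta$. Constants and $o(1)$ terms below may depend on $\eta$, but not on the code.

Take a code of size $M\ge e^{nR}$ and error probability $\varepsilon$. Let $\mathcal M$ be the set of messages whose individual error probability is at most $\varepsilon+\eta$. By Markov's inequality, $|\mathcal M|\ge\eta M/2$. For $B\subset\mathcal M$, let $P_B$ be the law of the letter $x_i(m)$ when the position $i$ and the message $m\in B$ are chosen uniformly. Then $P_B(b)\le\Gamma$.

Apply Lemma 5.1 to the letters used by the code, with $\beta=1/k$, to obtain measures $Q^{(k)}$. Put

$$Q_0=\frac12P_{\mathcal M}W+\sum_{k\ge1}2^{-k-1}Q^{(k)},\qquad j_0(x,y)=\log\frac{dW_x}{dQ_0}(y).$$

By (2.3), for every letter $x$ of the code and every $k$,

$$\int|j_0(x,\cdot)|\,dW_x\le\gamma_k+\frac{b(x)}k,\qquad\gamma_k:=\kappa(1/k)^++(k+1)\log2+2.$$

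Along a codeword these integrals sum to at most $n(\gamma_1+\Gamma)$. Each of them is at most $n\inf_k(\gamma_k/n+\Gamma/k)=o(n)$. So for large $n$, Lemma 5.2 applies with $a=\gamma_1+\Gamma$ to the laws of $j_0(x_i(m),Y_i)$ under message $m$.

Let $B$ be the largest of the resulting classes in $\mathcal M$. Then $|B|\ge|\mathcal M|/N$, and therefore $P_BW\le NP_{\mathcal M}W\le2NQ_0$. Define

$$Q=(1-\eta)P_BW+\eta Q_0,\qquad h=\log\frac{dQ}{dQ_0},\qquad j(x,y)=\log\frac{dW_x}{dQ}(y)=j_0(x,y)-h(y).$$

This choice has two useful properties:

$$|h|\le H:=\max\{\log(1/\eta),\log 2N\},\qquad j\le\iota_{P_B}-\log(1-\eta). \tag{5.2}$$

The second holds almost surely for letters in the support of $P_B$.

For $m\in B$, let $h_m=\frac1n\sum_i\int h\,dW_{x_i(m)}$. These numbers lie in $[-H,H]$, and their average is $\bar h=\int h\,d(P_BW)$. So the set $B'=\{m\in B:h_m\ge\bar h-\eta\}$ contains at least a fraction $\eta/(2H+\eta)$ of $B$. Thus $|B'|\ge\rho M$ for a constant $\rho>0$.

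Apply (2.4) to $B'$, with $\mathbf Q=Q^n$ and $L=n(R-\eta)$. Some $m\in B'$ must satisfy

$$\mathbf W_m\Big\{\frac1n\sum_ij(x_i(m),Y_i)\le R-\eta\Big\}\le\varepsilon+\eta+\frac{e^{-n\eta}}\rho.$$

Since $h$ is bounded, $\frac1n\sum_ih(Y_i)\ge\bar h-2\eta$ with $\mathbf W_m$-probability $1-o(1)$. Hence

$$\mathbf W_m\Big\{\frac1n\sum_ij_0(x_i(m),Y_i)\le R+\bar h-3\eta\Big\}\le\varepsilon+\eta+o(1).$$

Now let $(\bar X_i,\bar Y_i)$ be i.i.d. input–output pairs with input law $P_B$. Lemma 5.2 gives

$$\Pr\Big\{\frac1n\sum_ij_0(\bar X_i,\bar Y_i)\le R+\bar h-4\eta\Big\}\le\varepsilon+2\eta+o(1).$$

Also $\frac1n\sum_ih(\bar Y_i)\le\bar h+\eta$ with probability $1-o(1)$, so

$$\Pr\Big\{\frac1n\sum_ij(\bar X_i,\bar Y_i)\le R-5\eta\Big\}\le\varepsilon+2\eta+o(1).$$

By (5.2) and the choice of $\eta$, the left side is at least $q_n(R-\delta)$. Since the code was arbitrary and $\eta$ can be taken arbitrarily small, the lower bound follows.

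*Upper bound.* Fix $0<\eta<\min\{1,\delta/4\}$. Choose $K\ge\Gamma/\eta$ so large that

$$\pi\,[\kappa(\eta)+1+\log(1/\pi)]\le\eta\qquad\text{for all }0<\pi\le\Gamma/K.$$

Let $P(b)\le\Gamma$, and put $G=\{b>K\}$ and $\pi=P(G)\le\Gamma/K$. If $\pi>0$, let $P'$ be $P$ conditioned on $G$. Then $\iota_P\le\iota_{P'}+\log(1/\pi)$ for inputs in $G$, and $I(P')\le\kappa(\eta)+\eta\Gamma/\pi$ by (D). Hence, in all cases,

$$E[\iota_P^+;X\in G]\le\eta(1+\Gamma). \tag{5.3}$$

Draw $M=\lceil e^{nR}\rceil$ words with i.i.d. letters from $P$. Mark every letter in $G$, and mark each other letter independently with probability $\eta$. A marked letter is transmitted as $x_0$. The transmitted costs are bounded by $K$ and have mean at most $(1-\eta)\Gamma+\eta b(x_0)<\Gamma$. So a word violates the budget with probability $O(1/n)$, uniformly in $P$. In that case we send $(x_0,\dots,x_0)$ and count an error.

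The score of a word is the sum of $\iota_P(x_i,y_i)$ over its unmarked positions. The decoder looks for a unique word with score above $n(R+\delta/2)$. By (2.1), a wrong word has $E[e^{\text{score}}]\le(1+2\eta)^n$. So the probability that some wrong word passes is at most

$$Me^{-n(R+\delta/2)}(1+2\eta)^n=o(1).$$

The score of the true word is distributed as $\iota_1+\dots+\iota_n$ with the marked terms deleted. By (2.3) and (5.3), the positive parts of the deleted terms have total mean at most $n\eta(C+\Gamma+2)$. By Markov's inequality, some code therefore has error probability at most

$$\Pr\{\iota_1+\dots+\iota_n\le n(R+\delta)\}+\frac{2\eta(C+\Gamma+2)}\delta+o(1).$$

Take the infimum over $P$, and then let $\eta\downarrow0$. □

In the converse with feedback, the difficulty is that the encoder knows the accumulated information density while the receiver does not. We reveal its integer part to the receiver about $\sqrt n$ times. This costs only $o(n)$ nats, and it locates the state accurately enough for a smoothed version of (2.2).

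PROOF OF THEOREM 2.2. *Upper bound.* Use the laws $P_{k,s}$ from Lemma 2.1, with $r=n(R+\delta)$. For each of $M=\lceil e^{nR}\rceil$ messages $m$, each time $i$ and each $s\in n^{-1}\mathbb Z$, draw an independent letter $X(m,i,s)$ from $P_{n-i+1,s}$.

Given the outputs, run the recursion (2.6) separately for every message, with

$$\xi_i=\iota_{P_i}(X(m,i,r_{i-1}),Y_i).$$

A message is discarded if one of its increments is $-\infty$. The encoder sends the letter $X(m,i,r_{i-1})$ of the true message. The decoder looks for a unique message with $r_n<0$.

By (2.7), the true message fails this test with probability at most $v_n(R+\delta)+1/n$. The letters of a wrong message are independent of the outputs, so (2.1) gives $E[\exp\sum_i\xi_i]\le1$. By (2.7) again, a wrong message passes with probability at most $e^{2-r}$. Since $Me^{2-r}\to0$, the upper bound follows.

*Lower bound.* We first smooth the recursion. Put $\Delta=n\delta$ and $G_0(r)=\min\{1,r^+/\Delta\}$, and define $G_k$ from $G_{k-1}$ as in (2.2). By induction, each $G_k$ is nondecreasing, $[0,1]$-valued and $\Delta^{-1}$-Lipschitz, and $G_k(r)\ge V_k(r-\Delta)$. By (2.3), $|G_k-G_{k-1}|\le(C+2)/\Delta$. Let

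$$U_k(r)=\frac1\Delta\int_0^\Delta G_k(r-s)\,ds,\qquad\Phi_k(r,z)=U_{k-1}(r-z)-U_k(r).$$

Then $U_0\le V_0$ and $U_n(r)\ge V_n(r-2\Delta)$. Averaging the inequality $G_k(r)\le E[G_{k-1}(r-\iota_P)]$ gives

$$E[\Phi_k(r,\iota_P)]\ge0\qquad\text{for all }r\text{ and }P. \tag{5.4}$$

Since $U_k'(r)=[G_k(r)-G_k(r-\Delta)]/\Delta$, we also have

$$0\le U_k'\le\frac1\Delta,\qquad|\partial_r\Phi_k(r,z)|\le\frac{2(|z|+C+2)}{\Delta^2}. \tag{5.5}$$

Now take a feedback code of length $n\ge2$, size $M\ge e^{nR}$ and error probability $\varepsilon$. Let $X_i,Y_i$ be its inputs and outputs under a uniformly distributed message. Let $\mathcal F_i$ be generated by the message and $Y_1,\dots,Y_i$. Write $w_x=dW_x/dQ^*$, with $Q^*$ as in (2.5), and put $\ell=\lceil\sqrt n\rceil$.

We define $\mathcal F_i$-measurable sums $S_i$ recursively, starting from $S_0=0$. At each time $t<n$ divisible by $\ell$, record the *label* $J_t=\lfloor S_t\rfloor$. Let $\mathcal G_{i-1}\subset\mathcal F_{i-1}$ be generated by the outputs and labels up to time $i-1$. Let $P_i$ be the conditional law of $X_i$ given $\mathcal G_{i-1}$, which has at most $M$ atoms. Set

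$$g_i=\Big(1-\frac1n\Big)\sum_xP_i(x)w_x+\frac1n,\qquad\xi_i=\log\frac{w_{X_i}(Y_i)}{g_i(Y_i)},\qquad S_i=S_{i-1}+\xi_i.$$

The function $g_i$ is a probability density with respect to $Q^*$. By its definition, (2.3) and (2.5),

$$\xi_i\le\iota_{P_i}(X_i,Y_i)+\frac2n,\qquad E[\,|\xi_i|\mid\mathcal F_{i-1}]\le\lambda:=C+2+\log n. \tag{5.6}$$

Let $L=n(R-\delta)$. Fix $i$, put $k=n-i+1$, and let $J$ be the last label recorded by time $i-1$. Given $\mathcal G_{i-1}$, the value of $J$ is known, and $(X_i,Y_i)$ is an input–output pair with input law $P_i$. So (5.4)–(5.6) give

$$E[\Phi_k(L-J,\xi_i)]\ge-\frac2{n\Delta}.$$

The variable $|S_{i-1}-J|$ is $\mathcal F_{i-1}$-measurable, with mean at most $1+\ell\lambda$. Using (5.5) and (5.6) once more,

$$E[\Phi_k(L-S_{i-1},\xi_i)]\ge-\frac2{n\Delta}-\frac{4\lambda(1+\ell\lambda)}{\Delta^2}=-O(n^{-3/2}\log^2n).$$

The left side equals $E[U_{n-i}(L-S_i)-U_{n-i+1}(L-S_{i-1})]$. Summing over $i$ yields

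$$\Pr\{S_n\le L\}\ge E[U_0(L-S_n)]\ge U_n(L)-o(1)\ge v_n(R-3\delta)-o(1). \tag{5.7}$$

It remains to bound this probability from above. Fix versions of the $P_i$ as measurable functions of the preceding outputs and labels, defined for all arguments. For each integer vector $\mathbf j$, substitute $\mathbf j$ for the labels in $\prod_ig_i(y_i)$. The result is the density, with respect to $(Q^*)^n$, of a probability measure $\mathbf Q^{\mathbf j}$.

When the message is $m$ and the labels equal $\mathbf j$, we have $S_n=\log(d\mathbf W_m/d\mathbf Q^{\mathbf j})$. So (2.4) gives

$$\Pr\{\text{correct decoding},\ S_n\le L,\ \text{labels}=\mathbf j\}\le\frac{e^L}M\le e^{-n\delta}.$$

There are $e^{O(\sqrt n\log n)}$ label vectors with all entries in $[-n^2,n^2]$. The remaining ones have total probability at most $\Pr\{\sum_i|\xi_i|>n^2\}\le\lambda/n$. Therefore $\Pr\{S_n\le L\}\le\varepsilon+o(1)$, uniformly over codes.

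Together with (5.7), this gives $e_n^f(R)\ge v_n(R-3\delta)-o(1)$. Replacing $\delta$ by $\delta/3$ completes the proof. □

## REFERENCES

[1] AUGUSTIN, U. (1966). Gedächtnisfreie Kanäle für diskrete Zeit. *Z. Wahrsch. Verw. Gebiete* **6** 10–61.

[2] BECK, J. and CSISZÁR, I. (1978). Medium converse for memoryless channels with arbitrary alphabets. *Problems Control Inform. Theory* **7** 199–202.

[3] FEIGE, U. (2006). On sums of independent random variables with unbounded variance and estimating the average degree in a graph. *SIAM J. Comput.* **35** 964–984.

[4] FU, W., HAN, Y., WANG, G., YAN, J., ZHANG, P. and ZHOU, Z. (2026). Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980.

[5] GALLAGER, R. G. (1968). *Information Theory and Reliable Communication*. Wiley, New York.

[6] KEMPERMAN, J. H. B. (1973). Strong converses for a general memoryless channel with feedback. In *Trans. Sixth Prague Conference on Information Theory*. Academia, Prague.

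[7] KEMPERMAN, J. H. B. (1974). On the Shannon capacity of an arbitrary channel. *Indag. Math.* **36** 101–115.

[8] KONTOYIANNIS, I. and MEYN, S. P. (2008). Computable exponential bounds for screened estimation and simulation. *Ann. Appl. Probab.* **18** 1491–1518.

[9] KOSTINA, V. and VERDÚ, S. (2015). Channels with cost constraints: Strong converse and dispersion. *IEEE Trans. Inform. Theory* **61** 2415–2429.

[10] LING, Z. (2026). On Samuels' conjecture. arXiv:2608.18392.

[11] NAKIBOĞLU, B. (2019). The Rényi capacity and center. *IEEE Trans. Inform. Theory* **65** 841–860.

[12] SHANNON, C. E. (1957). Certain results in coding theory for noisy channels. *Information and Control* **1** 6–25.

[13] VERDÚ, S. and HAN, T. S. (1994). A general formula for channel capacity. *IEEE Trans. Inform. Theory* **40** 1147–1157.

[14] VLASSIS, N. and THOMAS, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

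[15] WAGNER, A. B., SHENDE, N. V. and ALTUĞ, Y. (2020). A new method for employing feedback to improve coding performance. *IEEE Trans. Inform. Theory* **66** 6660–6681.

[16] WOLFOWITZ, J. (1978). *Coding Theorems of Information Theory*, 3rd ed. Springer, Berlin.

[17] WOLFOWITZ, J. (1957). The coding of messages subject to chance errors. *Illinois J. Math.* **1** 591–606.
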